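# Helicity dependence of the anomalous exponents of a passive scalar advected by a Gaussian velocity field: Three-loop approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The anomalous exponents of a passive scalar in an incompressible Gaussian flow with finite correlation time are known to be independent of helicity in the two-loop approximation, and were conjectured to remain so in all orders. Using the field theoretic renormalization group, we show that the conjecture fails at three loops. In the rapid-change regime, where helicity was thought to play no role, the complete three-loop helical correction is found for structure functions of every order $n$ and in every anisotropic sector. It lowers the exponents $\zeta_4$ and $\zeta_6$ and raises $\zeta_n$ for even $n\ge8$. For arbitrary correlation time we determine the part of the correction that has the highest degree in $n$ and in the rank of the sector. This part is evaluated in closed form for the frozen flow, and it is nonzero along the line of fixed points with at most finitely many exceptions. We also show that the leading large-$n$ terms of the isotropic exponents are independent of helicity in all orders.

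## I. Introduction

The structure functions of a scalar transported by a turbulent flow scale with exponents that differ from the dimensional ones. This anomaly survives when the velocity is replaced by a Gaussian field, which makes it accessible to theory. For Kraichnan's white-in-time ensemble [1] it was explained by zero modes [2]. The renormalization group (RG) and the operator product expansion identify the exponents with critical dimensions of composite operators [3], and these have been calculated to three loops [4]. The extension to finite correlation time was made at one loop in Ref. [5] and at two loops in Ref. [6]. For time-independent flows the first-order exponents have recently been proved [7]. All these works assume mirror symmetry.

Natural flows are often helical, and helicity can strongly enhance the effective diffusivity [8]. For a passive magnetic field it also changes the two-loop anomalous exponents [9]. The scalar problem was studied by Chkhetiani, Hnatich, Jurčišinová, Jurčišin, Mazzino, and Repašan [10] (see also the review [11]). They found that the helicity parameter $\rho$ enters individual two-loop diagrams but cancels from the exponents. They conjectured that the cancellation persists in all orders, and noted that a test needs at least three loops. They also stated that the rapid-change model has no helical contributions in any order.

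The main result of this paper is that **the exponents depend on helicity in the third order, even in the rapid-change model**. Writing the second-order exponent as $\zeta_2=2-\xi$, we find in the rapid-change regime

$$\zeta_4(\rho)-\zeta_4(0)=-c\,\rho^2\xi^3+O(\xi^4),\qquad 1.95\times10^{-3}<c<2.09\times10^{-3}.$$

The formula for all orders and sectors is Eq. (20). Equations (24)–(26) disprove the conjecture in the other two nontrivial regimes as well. As in Refs. [3–6,10], all statements concern coefficients of the RG expansion.

Section II defines the model, and Sec. III collects the RG results that we use. In Sec. IV the helical diagrams are listed and reduced to scalar integrals. Section V gives the exponents and the all-order result, and Sec. VI concludes. The integrals are estimated in the appendices.

## II. The model

We work in three dimensions. The total scalar $\Theta=\mathbf h\cdot\mathbf x+\theta$, with constant mean gradient $\mathbf h$, obeys

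$$\partial_t\Theta+\mathbf v\cdot\nabla\Theta=\nu_0\nabla^2\Theta .\tag{1}$$

The velocity is the centered Gaussian field of Ref. [10]:

$$\langle v_i(t,\mathbf x)v_j(0,\mathbf 0)\rangle=\frac{g_0\nu_0^2}{2u_0}\int_{k>m}\frac{d^3k}{(2\pi)^3}\,\frac{e^{i\mathbf k\cdot\mathbf x-u_0\nu_0k^{2-\eta}|t|}}{k^{1+2\varepsilon}}\Big[P_{ij}(\mathbf k)+i\rho\,\epsilon_{ijl}\frac{k_l}{k}\Big].\tag{2}$$

Here $P_{ij}=\delta_{ij}-k_ik_j/k^2$ and $|\rho|\le1$. We call a velocity line *helical* when the second term in the bracket is taken.

The quantities of interest are the equal-time structure functions $S_n=\langle[\Theta(\mathbf x+\mathbf r)-\Theta(\mathbf x)]^n\rangle$.

## III. RG analysis and composite operators

We use the following results of Refs. [4–6,10]. Let $g,u,\nu$ be the renormalized parameters, and put $\hat g=g/[2\pi^2u(1+u)]$. The anomalous dimension of the diffusivity is $\gamma_\nu=\hat g/3+O(\hat g^2)$. Its fixed-point value $\xi$ is known exactly in the three nontrivial regimes:

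| Regime | Stability region (small $\varepsilon,\eta$) | $u_*$ | $\xi$ |
|---|---|---|---|
| rapid-change (FPII) | $\varepsilon<\eta<2\varepsilon$ | $\infty$ | $2\varepsilon-\eta$ |
| frozen (FPIV) | $\varepsilon>\max(0,\eta)$ | $0$ | $\varepsilon$ |
| line of fixed points (FPV) | $\varepsilon=\eta>0$ | arbitrary | $\varepsilon$ |

In each of them

$$\hat g_*=3\xi+O(\xi^2).\tag{3}$$

In the rapid-change regime $\hat g_*=3\xi$ exactly. There the self-energy is given by its one-loop diagram, which does not contain $\rho$.

In the logarithmic theory ($\varepsilon=\eta=0$, $\nu=1$) a velocity line carries the bracket of Eq. (2) and the weight

$$\hat g\,\frac{d^3k}{4\pi k^3}\,c_k(t),\qquad c_k(t)=\tfrac12(1+u)k^2e^{-uk^2|t|}.\tag{4}$$

Thus $c_k=\delta(t)$ at $u=\infty$ and $c_k=k^2/2$ at $u=0$.

In the inertial range the $p$th Legendre component of $S_n$ scales as $r^{n+\Delta_{np}}$, and $\zeta_n=n+\Delta_{n0}$ for even $n$. Here $\Delta_{np}$ is the fixed-point value of $\gamma_{np}=\mu\partial_\mu\ln Z_{np}$, taken at fixed bare parameters. The constant $Z_{np}$ renormalizes the operator $F_{np}(\nabla\Theta)$, where $F_{np}(\mathbf h)$ is $h^{n-p}$ times a homogeneous harmonic polynomial of degree $p$.

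Linearity of Eq. (1) and rotational invariance give

$$\langle F_{np}(\nabla\Theta)\rangle=M_{np}F_{np}(\mathbf h),\tag{5}$$

and $Z_{np}^{-1}M_{np}$ must be ultraviolet finite. Consequently, a term $\hat g^KH\int dk/k$ in $\ln M_{np}$ that has no subdivergences contributes $-\hat g^KH$ to $\gamma_{np}$.

A diagram for Eq. (5) consists of *rays* joined by velocity lines. A ray is a chain of retarded propagators that ends at the operator. At the earliest vertex of a ray the velocity is contracted with $\mathbf h$. At each later vertex it is contracted with $i$ times the momentum already flowing in the ray.

We attach a factor $i\mathbf b\cdot(\text{final momentum})$ to each ray. A diagram with $j$ rays is then a polynomial $Q(\mathbf h,\mathbf b)$ of degree $j$ in each argument. It acts on $F_{np}$ through $\mathbf b\to\partial/\partial\mathbf h$, with all derivatives placed on the right. Put $\lambda=p(p+1)$ and $\kappa=n(n+1)-\lambda$. The eigenvalues that we need are

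$$\begin{aligned}
h^2b^2(\mathbf h\cdot\mathbf b)&\to(n-2)\kappa, &(\mathbf h\cdot\mathbf b)^3&\to n(n-1)(n-2),\\
|\mathbf h\times\mathbf b|^2h^2b^2&\to\kappa(2n-4-\lambda), &|\mathbf h\times\mathbf b|^2(\mathbf h\cdot\mathbf b)^2&\to(n-2)(n-3)(2n-\lambda).
\end{aligned}\tag{6}$$

Two vectors cannot form a pseudoscalar, so only even powers of $\rho$ occur.

As a check of the normalization, the one-loop diagram is $\hat g\,[2h^2b^2-(\mathbf h\cdot\mathbf b)^2]/30$ times $\int dk/k$. It gives the known value $\Delta_{np}=-\xi[2\kappa-n(n-1)]/10$.

## IV. Helical three-loop diagrams

A helical line vanishes when its two ends are contracted with collinear vectors. In particular, it cannot join the earliest vertices of two rays. This rule leaves very few diagrams.

### A. Rapid-change regime

At $u=\infty$ the velocity lines are ordered in time. Each is followed by a factor equal to the inverse sum of the squared ray momenta.

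The earliest line cannot be helical. Hence $\rho^2$ first appears at three loops, where the second and third lines are both helical.

Let the first line have momentum $\mathbf q$ and join rays 1 and 2. The second line, of momentum $\mathbf k$, cannot join the same two rays, because their momenta are $\pm\mathbf q$. Nor can it join two new rays. It therefore joins one old ray, which we label 1, to a new ray 3. The ray momenta are then

$$\mathbf k_1=\mathbf q+\mathbf k,\qquad \mathbf k_2=-\mathbf q,\qquad \mathbf k_3=-\mathbf k .$$

From now on $(i,j,c)$ denotes a cyclic permutation of $(1,2,3)$, and

$$y_c=k_c^2,\qquad E=y_1+y_2+y_3,\qquad \mathbf N=\mathbf q\times\mathbf k=\mathbf k_i\times\mathbf k_j,\qquad P=P(\mathbf q).$$

The first two lines produce the factor

$$\frac{\Psi(\mathbf h)}{2q^2kE},\qquad \Psi(\mathbf h)=(\mathbf hP\mathbf h)(\mathbf h\cdot\mathbf N).\tag{7}$$

The third line, of momentum $\mathbf l$, joins either rays $i$ and $j$, or ray $c$ and a new ray 4. Together with the operator vertex it gives, respectively,

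$$-\frac{(\mathbf N\cdot\mathbf l)\,(\mathbf b\cdot\mathbf k_c)\,[\mathbf b\cdot(\mathbf k_i+\mathbf l)]\,[\mathbf b\cdot(\mathbf k_j-\mathbf l)]}{l\,[2l^2+2\mathbf l\cdot(\mathbf k_i-\mathbf k_j)+E]}$$

and

$$\frac{[(\mathbf k_c\times\mathbf h)\cdot\mathbf l]\,(\mathbf b\cdot\mathbf k_i)(\mathbf b\cdot\mathbf k_j)(\mathbf b\cdot\mathbf l)\,[\mathbf b\cdot(\mathbf k_c+\mathbf l)]}{l\,[2l^2+2\mathbf l\cdot\mathbf k_c+E]}.$$

These six time-ordered diagrams are the whole $\rho^2\hat g^3$ term. All rays play distinct roles in them, so the symmetry coefficients equal one.

Let $\mathbf e\perp\mathbf w$. Averaging over rotations of $\mathbf l$ about $\mathbf w$ gives

$$\int\frac{d^3l}{4\pi l^4}\,\frac{(\mathbf e\cdot\mathbf l)(\mathbf b\cdot\mathbf l)\,[\mathbf b\cdot(\mathbf w+\mathbf l)]}{Al^2+2\mathbf l\cdot\mathbf w+B}=(\mathbf e\cdot\mathbf b)(\mathbf w\cdot\mathbf b)\,I(w;A,B),\tag{8}$$

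$$I=\frac14\int_{-1}^1dx\,(1-x^2)\int_0^\infty\frac{(1+2lx/w)\,dl}{Al^2+2lwx+B}=\frac\pi4\int_0^1dx\,\frac{(1-x^2)(1-2x^2/A)}{\sqrt{AB-w^2x^2}}.\tag{9}$$

The logarithmic divergence at large $l$ is odd in $x$ and drops out. For the last equality, the even part in $x$ of $\int_0^\infty dl/(Al^2+2lwx+B)$ is $\frac\pi2(AB-w^2x^2)^{-1/2}$. The odd part of the same integral with an extra factor $l$ is $-wx/A$ times this value. In particular,

$$I(w;2,E)=\frac{2\pi}{15\sqrt{2E}}\,\mathcal F\Big(\frac{w^2}{2E}\Big),\qquad \mathcal F(z)={}_2F_1\big(\tfrac12,\tfrac12;\tfrac72;z\big).$$

In the three-ray numerator we put $\mathbf w=\mathbf k_i-\mathbf k_j$ and write

$$[\mathbf b\cdot(\mathbf k_i+\mathbf l)][\mathbf b\cdot(\mathbf k_j-\mathbf l)]=(\mathbf b\cdot\mathbf k_i)(\mathbf b\cdot\mathbf k_j)-(\mathbf b\cdot\mathbf l)[\mathbf b\cdot(\mathbf w+\mathbf l)].$$

The first term integrates to zero, and Eq. (8) applies to the second.

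After the overall factor $\int dk/k$ is removed, the integration over $\mathbf q$ and $\mathbf k$ reduces to

$$\{f\}=\int_0^\infty\frac{dq}{q}\int_{-1}^1\frac{dx}2\,f\Big|_{k=1},\qquad x=\frac{\mathbf q\cdot\mathbf k}{qk},$$

where an average over the orientation of the triangle $(\mathbf k_1,\mathbf k_2,\mathbf k_3)$ is understood. The helical term is therefore $\rho^2\hat g^3(Q_3+Q_4)\int dk/k$, with

$$Q_3=\Big\{\frac{\Psi(\mathbf h)}{k}(\mathbf b\cdot\mathbf N)(\mathbf bS\mathbf b)\Big\},\qquad S=\sum_cT^{(3)}_c(\mathbf k_j\otimes\mathbf k_j-\mathbf k_i\otimes\mathbf k_i),\tag{10}$$

$$Q_4=\Big\{\frac{\Psi(\mathbf h)}{k}\,[\mathbf b\cdot(\mathbf W\times\mathbf h)]\prod_c(\mathbf b\cdot\mathbf k_c)\Big\},\qquad \mathbf W=\sum_cT^{(4)}_c\mathbf k_c,\tag{11}$$

$$T_c^{(3)}=\frac{I(\sqrt{2E-3y_c};2,E)}{2q^2E},\qquad T_c^{(4)}=\frac{I(k_c;2,E)}{2q^2E}.\tag{12}$$

### B. Reduction to scalar integrals

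For $a=3,4$ define

$$X_a=\Big\{\frac{N^2}{k}\sum_c(y_j-y_i)\,T^{(a)}_c\Big\},\qquad Y_a=\Big\{\frac{N^4}{q^2k}\big(T_1^{(a)}-T_3^{(a)}\big)\Big\}.\tag{13}$$

Appendix A shows that these integrals converge absolutely, so the subdivergences of the separate diagrams cancel.

The polynomial $Q_3$ is a combination of the first two structures in Eq. (6). The polynomial $Q_4$ vanishes for $\mathbf b\parallel\mathbf h$, so it is a combination of the last two. Each $Q_a$ is thus fixed by two invariants of its action on polynomials of degree $a$. We use the trace and the eigenvalue in the sector of lowest $p$. Both can be calculated before the average over orientations.

*Three rays.* Since $S\mathbf N=0$, the trace contains

$$(\mathbf N\cdot\nabla)(\nabla S\nabla)\Psi=2N^2\operatorname{tr}(PS)=\frac{2N^4}{q^2}\big(T_1^{(3)}-T_3^{(3)}\big),$$

and therefore equals $2Y_3$. Next,

$$(\mathbf N\cdot\nabla)(\nabla S\nabla)\,h^2\mathbf h=2\mathbf N\operatorname{tr}S,$$

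while the $p=1$ component of $\Psi$ is $\frac45h^2(\mathbf h\cdot\mathbf N)$. Dividing by the dimension 3 of this sector, we obtain the eigenvalue $8X_3/15$.

By Eq. (6), the coefficients $\alpha,\beta$ of the two structures satisfy $10\alpha+6\beta=8X_3/15$ and $30\alpha+60\beta=2Y_3$. Hence

$$Q_3=\frac{(8X_3-3Y_3)\,h^2b^2(\mathbf h\cdot\mathbf b)+(5Y_3-4X_3)(\mathbf h\cdot\mathbf b)^3}{105}.\tag{14}$$

*Four rays.* Acting on $h^4$, the derivatives in Eq. (11) give $8\,\mathbf h\cdot(\mathbf U\times\mathbf W)$, where $\mathbf U=\sum_c(\mathbf k_i\cdot\mathbf k_j)\mathbf k_c$. Because $\mathbf k_i\cdot\mathbf k_j=y_c-E/2$,

$$\mathbf U\times\mathbf W=\mathbf N\sum_c(y_j-y_i)T_c^{(4)}.$$

The mean of $\Psi(\mathbf h)(\mathbf h\cdot\mathbf N)$ over the unit sphere is $4N^2/15$. The eigenvalue for $p=0$ is therefore $32X_4/15$.

The trace contains

$$\Big[\prod_c(\mathbf k_c\cdot\nabla)\Big](\mathbf W\times\mathbf h)\cdot\nabla\Psi=2\sum_c(\mathbf k_iP\mathbf k_j)\,\mathbf N\cdot(\mathbf W\times\mathbf k_c).$$

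Only $c=2$ contributes, with $\mathbf k_3P\mathbf k_1=-N^2/q^2$ and $\mathbf W\times\mathbf k_2=(T_1^{(4)}-T_3^{(4)})\mathbf N$. The trace is thus $-2Y_4$.

The conditions are now $80\alpha+16\beta=32X_4/15$ and $-60\alpha-180\beta=-2Y_4$, so that

$$Q_4=|\mathbf h\times\mathbf b|^2\,\frac{(12X_4-Y_4)\,h^2b^2+(5Y_4-4X_4)(\mathbf h\cdot\mathbf b)^2}{420}.\tag{15}$$

The explicit form of the $T_c^{(a)}$ was not used in this reduction.

### C. Four-ray diagrams for arbitrary correlation time

For finite $u$ there are more helical diagrams with two and three rays, but the four-ray diagrams remain simple. A connected three-loop diagram with four rays has six vertices, four of which are earliest ones. If two lines are helical, each of them must join an earliest vertex to a later one, and the third line joins two earliest vertices.

This leaves exactly the three topologies of Sec. IV A, in which ray 4 is attached at the latest vertex of ray $c=1,2,3$. The lines are no longer ordered in time, so the symmetric diagram $c=2$ has coefficient $\frac12$.

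Count time backward from the operator. A ray with a single vertex, together with its line, gives

$$G_k(t)=\int_0^\infty ds\,c_k(t-s)e^{-k^2s}=\sum_{\sigma=1,u}C_\sigma e^{-\sigma k^2t},\qquad C_1=\frac{u}{u-1},\quad C_u=\frac{1+u}{2(1-u)}.$$

By Eq. (8), attaching ray 4 produces the same tensor factor as before. It also replaces the last propagator $e^{-k_c^2t}$ of ray $c$ by a function $\Phi(k_c,t)$ whose Laplace transform is

$$\hat\Phi(k,s)=\frac1{k^2+s}\sum_{\sigma}C_\sigma\,I(k;1+\sigma,k^2+s).\tag{16}$$

Put $R(t)=\int_t^\infty dt'\,e^{-q^2(t'-t)}G_q(t')$. Equations (11), (13) and (15) then hold for every $u$, with

$$\begin{aligned}
T_1^{(4)}&=\int_0^\infty dt\,\Phi(k_1,t)\,G_k(t)R(t),\\
T_2^{(4)}&=\frac12\int_0^\infty dt\,e^{-k_1^2t}G_k(t)\int_t^\infty dt'\,e^{-q^2(t'-t)}\int_0^\infty ds\,c_q(t'-s)\Phi(q,s),\\
T_3^{(4)}&=\int_0^\infty dt\,e^{-k_1^2t}R(t)\int_0^\infty ds\,c_k(t-s)\Phi(k,s).
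\end{aligned}\tag{17}$$

There are again no subdivergences. At fixed $\mathbf q$ the diagram $c=2$ is built from two independent finite integrals of the form (8). The singularities of the other two diagrams at $q/k\to0$ cancel (Appendix B).

In the frozen regime $G_k=\frac12$, $R=1/(2q^2)$ and $\hat\Phi(k,0)=\pi^2/(64k^3)$. Therefore

$$\big(T_1^{(4)},T_2^{(4)},T_3^{(4)}\big)=\frac{\pi^2}{256\,q^2k_1^2}\Big(\frac1{k_1},\frac1{2q},\frac1k\Big).\tag{18}$$

With $k=1$, $x=\cos\vartheta$ and a lower cutoff $\delta\to0$, the required integrals over $q$ are

$$\int_0^\infty\frac{dq}{k_1^2}=\frac{\vartheta}{\sin\vartheta},\qquad \int_\delta^\infty\frac{dq}{qk_1^2}=-\ln\delta-\frac{x\vartheta}{\sin\vartheta},$$

$$\int_0^\infty\frac{q\,dq}{k_1^3}=\frac1{1+x},\qquad \int_\delta^\infty\frac{dq}{qk_1^3}=\ln\frac{2}{\delta(1+x)}-2+\frac1{1+x}.$$

In Eq. (13) the terms with $\ln\delta$ either cancel or are odd in $x$. What remains is

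$$\frac{256X_4}{\pi^2}=\int_{-1}^1\frac{dx}2(1-x^2)\Big[\ln\frac2{1+x}-2+\big(\tfrac12-x-x^2\big)\frac{\vartheta}{\sin\vartheta}\Big]=\frac59-\frac43+\frac29+\frac{\pi^2}{32},$$

$$\frac{256Y_4}{\pi^2}=\int_{-1}^1\frac{dx}2(1-x^2)^2\Big[\ln\frac2{1+x}-2+\frac1{1+x}+\frac{x\vartheta}{\sin\vartheta}\Big]=\frac{94}{225}-\frac{16}{15}+\frac23-\frac8{75}.$$

Thus at $u=0$

$$X_4=\frac{\pi^2}{256}\Big(\frac{\pi^2}{32}-\frac59\Big),\qquad Y_4=-\frac{\pi^2}{256}\cdot\frac4{45}.\tag{19}$$

## V. Anomalous scaling: Three-loop approximation

We write $\delta\Delta_{np}=\Delta_{np}(\rho)-\Delta_{np}(0)$.

### A. Rapid-change regime

The term found in Sec. IV A is the first $\rho$-dependent term of $M_{np}$, and hence also of $\ln M_{np}$. Combining Eqs. (6), (14) and (15) with $\hat g_*=3\xi$ gives the main formula:

$$\boxed{\begin{aligned}\delta\Delta_{np}=-\frac{9\rho^2\xi^3}{140}\Big[&4(n-2)\big((8X_3-3Y_3)\kappa+(5Y_3-4X_3)\,n(n-1)\big)\\&+(12X_4-Y_4)\,\kappa\,(2n-4-\lambda)\\&+(5Y_4-4X_4)(n-2)(n-3)(2n-\lambda)\Big]+O(\xi^4).\end{aligned}}\tag{20}$$

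The four constants are the double integrals (13) with the kernels (12). In Appendix A we prove that

$$\begin{aligned}3.20&<10^5X_3<3.42,&\qquad 4.01&<-10^4Y_3<4.18,\\ 1.98&<10^6X_4<2.08,&\qquad 1.15&<10^4Y_4<1.17.\end{aligned}\tag{21}$$

Together with the nonhelical result of Ref. [4], Eq. (20) gives the exponents of the helical Kraichnan model to order $\xi^3$. The correction vanishes for $n\le2$, as it must, since helicity drops out of the closed equation for the pair correlator.

In the isotropic sector only $X=X_3+X_4$ and $Y=Y_3+Y_4$ appear:

$$\delta\zeta_n=-\frac{18}{35}\,n(n-2)\big[2(n+3)X+(n-4)Y\big]\rho^2\xi^3+O(\xi^4).\tag{22}$$

The exponents that govern the flatness and the skewness are shifted, to this order, by

$$\begin{aligned}\delta\zeta_4&=-\tfrac{288}5X\rho^2\xi^3=-(2.02\pm0.07)\times10^{-3}\rho^2\xi^3,\\ \delta\Delta_{31}&=-\tfrac{72}5X_3\rho^2\xi^3=-(4.77\pm0.17)\times10^{-4}\rho^2\xi^3,\end{aligned}\tag{23}$$

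where the margins are strict bounds.

The inequalities (21) give $9X+Y>0$ and $11X+2Y<0$. The shift (22) is therefore nonzero for every even $n\ge4$. It is negative for $n=4,6$ and positive for $n\ge8$.

The statement of Ref. [10] that helical diagrams vanish in this model is correct for the self-energy and for two-ray diagrams. It fails for three or more rays, whose momenta need not be collinear.

### B. Frozen regime and finite correlation time

Assign degree 1 to $n$ and degree 2 to $\lambda$. A diagram with $j$ rays has an eigenvalue of degree at most $j$. A connected diagram with $K$ lines has at most $K+1$ rays. Apart from $Q_4$, the third-order term of $\delta\Delta_{np}$ has three sources, and each has degree at most 3.

1. Connected three-loop diagrams with two or three rays.
2. Products of the one-loop diagram with a connected two-loop diagram of order $\rho^2$. The latter has two rays, since a three-ray two-loop diagram admits only one helical line. In $\ln M_{np}$ the product of the two eigenvalues is subtracted from the eigenvalue of the product, which removes the part of degree 4.
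3. Counterterms and corrections to Eq. (3). These act on the one-loop and two-loop terms of $\ln M_{np}$, whose degrees are at most 3.

Hence, for every $u$,

$$\delta\Delta_{np}=-\frac{9\rho^2\xi^3}{140}\,\lambda\big[(12X_4-Y_4)\lambda-4(2X_4+Y_4)\,n^2\big]+\xi^3\mathcal R_{np}+O(\xi^4),\tag{24}$$

where $\mathcal R_{np}$ is a polynomial of degree at most 3.

In the frozen regime Eq. (19) gives

$$\delta\Delta_{np}=\frac{9\pi^2\rho^2\varepsilon^3}{35840}\,\lambda\Big[\Big(\frac{296}{45}-\frac{3\pi^2}8\Big)\lambda-\Big(\frac{24}5-\frac{\pi^2}4\Big)n^2\Big]+\varepsilon^3\mathcal R_{np}+O(\varepsilon^4).\tag{25}$$

The remainder is at most linear in $\lambda$, and the coefficient of $\lambda^2$ is nonzero. For each $n$, therefore, the third-order shift can vanish in at most two sectors $p$. For the fourth-order structure function the remainder can be eliminated:

$$7\,\delta\Delta_{40}-10\,\delta\Delta_{42}+3\,\delta\Delta_{44}=\frac{3\pi^2(2368-135\pi^2)}{5120}\,\rho^2\varepsilon^3+O(\varepsilon^4).\tag{26}$$

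The coefficient is about $5.99$. In the rapid-change regime the corresponding coefficient is only about $0.005$, because there the three four-ray diagrams nearly cancel.

On the line of fixed points, the first term of Eq. (24) vanishes identically only if $X_4(u)=Y_4(u)=0$. Appendix B shows that $Y_4(u)$ is analytic on $(0,\infty)$ and continuous on $[0,\infty]$. By Eqs. (19) and (21) it is nonzero at both ends, so it has finitely many zeros.

For every other $u$, the third-order shift is a polynomial in which the coefficient of $\lambda^2$ or of $\lambda n^2$ is nonzero. Apart from at most two values of $n$, it can then vanish in at most two sectors $p$.

### C. Leading large-$n$ terms in all orders

The term $n^4\xi^3$ is present in the nonhelical exponent $\zeta_n$ [4], but it is absent from Eqs. (22) and (24). This is a general fact: *for every $u$ and every $K$, the coefficient of the highest term $n^{K+1}\xi^K$ of $\zeta_n$ is independent of $\rho$.* The argument uses the saddle-point description of high moments [12], here only as a formal power series.

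Take $h=1$ and put $\Lambda(\mathbf v)=\ln|\nabla\Theta(0,\mathbf 0)|$, so that $M_{n0}=\langle e^{n\Lambda}\rangle$. Then $\ln M_{n0}$ is a sum of connected graphs with vertices $n\Lambda$ and velocity lines. The terms $n^{K+1}\hat g^K$ are the trees. The derivative of their sum with respect to $n$ is $\Lambda(\mathbf v)$, evaluated on the iterative solution of

$$\mathbf v=n(\mathcal D_0+\rho\mathcal D_1)\,\frac{\delta\Lambda}{\delta\mathbf v},$$

where $\mathcal D_0+\rho\mathcal D_1$ is the covariance (2). This solution is axisymmetric about $\mathbf h$.

We have $\delta\Lambda/\delta\mathbf v=-\psi\nabla\Theta$, where $\psi$ solves the equation adjoint to Eq. (1) with an axisymmetric source. The azimuthal velocity does not act on axisymmetric scalars. Thus $\Theta$, $\psi$ and $\Lambda$ depend only on the meridional part $\mathbf v_m$ of the velocity, and $\psi\nabla\Theta$ is meridional.

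The operator $\mathcal D_0$ maps meridional fields to meridional fields. The operator $\mathcal D_1$ is a curl composed with an isotropic scalar convolution, so it maps them to azimuthal fields. Hence $\mathbf v_m$ satisfies the closed equation $\mathbf v_m=n\mathcal D_0\,\delta\Lambda/\delta\mathbf v$, which does not contain $\rho$.

Finally, counterterms and corrections to Eq. (3) raise the order in $\xi$ without raising the power of $n$. This proves the statement.

## VI. Conclusion

The helicity independence of the anomalous exponents found in Ref. [10] is a property of the first two orders. In the third order it fails in the rapid-change regime, in the frozen regime, and on the line of fixed points with at most finitely many exceptions. Although an isotropic structure function depends on a single distance, its exponent is determined by the joint motion of $n$ particles, which is sensitive to the handedness of the flow. The conjecture does hold in all orders for the leading large-$n$ terms of $\zeta_n$.

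In the rapid-change regime the three-loop correction (20) is complete. It is small: at $|\rho|=1$ it is about $0.2\%$ of the nonhelical third-order term $1.09\,\xi^3$ of $\zeta_4$ [4]. In the frozen regime Eq. (26) shows a much larger effect.

For finite $u$ and for $u=0$ we have not calculated the remainder $\mathcal R_{np}$, which contains the shift of the isotropic exponents. According to Ref. [6], the rapid-change exponents are the $u\to\infty$ limits of those on the line of fixed points. If this holds in the third order, the signs in Eq. (22) persist for large $u$. We have verified this continuity only for $Y_4$.

## Appendix A

Here we prove the bounds (21). Put $k=1$ and

$$D=E/2=1+qx+q^2,\qquad t_c=1-3y_c/E .$$

The $t_c$ sum to zero, so $t_c=r\cos(\varphi+2\pi c/3)$, with $r^2=1-3N^2/D^2\le1$. Equation (12) becomes

$$T_c^{(a)}=\frac{\pi f_a(t_c)}{60\,q^2D^{3/2}},\qquad f_3(t)=\mathcal F\Big(\frac{1+t}2\Big),\quad f_4(t)=\mathcal F\Big(\frac{1-t}6\Big).$$

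In terms of divided differences,

$$X_a=\frac{3\pi}{80}\big\{w_X\,f_a[t_1,t_2,t_3]\big\},\qquad Y_a=-\frac{\pi}{40}\big\{w_Y\,f_a[t_1,t_3]\big\},\tag{A1}$$

where

$$w_X=(1-x^2)\,VD^{-7/2},\qquad w_Y=(1-x^2)^2\,q(q+2x)\,D^{-5/2},$$

$$V=(y_2-y_1)(y_3-y_1)(y_3-y_2)=q(1-q^2)(1+2qx)(q+2x).$$

The second derivatives of $f_3$ and $f_4$ are bounded on $[-1,1]$, so these integrals converge absolutely.

**Positivity of the weights.** Normalize the triangle by $E=1$. Up to positive constants, the two measures are

$$N^2\,V\,y_2^{-5/2}y_3^{-2}\,dy_1dy_2\qquad\text{and}\qquad N^4\,(y_1-y_3)\,y_2^{-7/2}y_3^{-2}\,dy_1dy_2 .$$

The first multiplies a symmetric function of $y_1,y_2,y_3$ and may be symmetrized. This produces the factor $V\det(y_c^{-5/2},y_c^{-2},1)$. It is nonnegative, because a generalized Vandermonde determinant with increasing exponents has the sign of $V$.

The second measure may be symmetrized under $1\leftrightarrow3$, which produces $(y_1-y_3)(y_3^{-2}-y_1^{-2})\ge0$. On functions with these symmetries, the normalized weights therefore define probability averages $\langle\cdot\rangle_X$ and $\langle\cdot\rangle_Y$.

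**Moments.** The integrals over $q$ follow from

$$\int_0^\infty\frac{dq}{(Aq^2+xq+B)^{3/2}}=\frac{2}{\sqrt B\,(2\sqrt{AB}+x)}$$

by differentiation with respect to the parameters and by the substitution $q\to1/q$. With $z=2+x$ and integration over $-1<x<1$, we find

$$\begin{aligned}
J\equiv\{w_X\}&=\tfrac2{15}\int(1-x^2)(1+10x+7x^2)z^{-2}dx=12\ln3-\tfrac{592}{45},\\
\{w_Y\}&=\tfrac23\int(1-x^2)^2(1+4x+x^2)z^{-2}dx=4J,\\
\{w_X(1-r^2)\}&=\tfrac{16}{105}\int(1-x^2)^2(1+6x+5x^2)z^{-4}dx=\tfrac{16}{105}\big(\tfrac{1648}3-500\ln3\big),\\
\{w_Y(1-t_2)\}&=\tfrac45\int(1-x^2)^2(1+2x)z^{-3}dx=\tfrac45\big(\tfrac{376}3-114\ln3\big),\\
\{w_Y(1-r^2)\}&=\tfrac{16}{35}\int(1-x^2)^3(3+8x+x^2)z^{-4}dx=\tfrac{16}{35}\big(\tfrac{9888}5-1800\ln3\big).
\end{aligned}$$

Thus $J=0.0277919$, $\langle r^2\rangle_X=0.8509$, $\langle t_2\rangle_Y=0.3413$ and $\langle r^2\rangle_Y=0.5975$.

**Three rays.** The function $\mathcal F$ is elementary:

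$$\tfrac8{15}\mathcal F(z)=\Big(1-\frac1z+\frac3{8z^2}\Big)\frac{\arcsin\sqrt z}{\sqrt z}+\Big(\frac3{4z}-\frac3{8z^2}\Big)\sqrt{1-z}.$$

All its derivatives are positive on $[0,1)$. The expansion $f_3=\sum a_jt^j$ therefore has positive coefficients, and $f_3(1)=45\pi/128$. The hypergeometric equation gives

$$(j+1)(j+2)a_{j+2}=(j+\tfrac12)^2a_j-5(j+1)a_{j+1},$$

with $a_0=15\sqrt2\,\pi/64$ and $a_1=\frac{15\sqrt2}{16}\big(2-\frac{5\pi}8\big)$. Hence

$$a_0,\dots,a_5=1.0413007,\ 0.0483987,\ 0.0091658,\ 0.0028732,\ 0.0011824,\ 0.0005774 .$$

Let $d_j$ be the second divided difference of $t^{j+2}$. Then $d_0=1$, $d_1=0$, $d_2=\frac34r^2$, and

$$d_j=\tfrac34r^2d_{j-2}+t_1t_2t_3\,d_{j-3},\qquad |t_1t_2t_3|\le r^3/4 .$$

So for $j\ge2$, $|d_j|$ is at most $r^2$ times its value at $(1,-\frac12,-\frac12)$. Moreover, the remainder of $f_3$ after its fifth-order Taylor polynomial is convex. These two facts give

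$$a_2+\tfrac14(3a_4-a_5)r^2\le f_3[t_1,t_2,t_3]\le a_2+(f^*-a_2)r^2,$$

where $f^*=f_3[1,-\frac12,-\frac12]=0.0106550$. The average $\langle f_3[t_1,t_2,t_3]\rangle_X$ thus lies between $0.00979$ and $0.01044$.

At the nodes $t_1,t_3$, the first divided difference of $t^2$ is $-t_2$, and that of $t^3$ is $\frac34r^2$. For higher powers $t^j$ its modulus is at most $\frac34r^2$. If $t_1t_3<0$, this follows from $|t_1|^j+|t_3|^j\le|t_1|^3+|t_3|^3$. Otherwise it follows from $|t_1|+|t_3|=|t_2|\le1$. Also, the remainder of $f_3$ after its fourth-order Taylor polynomial is nondecreasing. Therefore

$$\tfrac34(a_3-a_4)r^2\le f_3[t_1,t_3]-a_1+a_2t_2\le\tfrac34\big[f_3(1)-a_0-a_1-a_2\big]r^2 .$$

The average $\langle f_3[t_1,t_3]\rangle_Y$ thus lies between $0.04602$ and $0.04779$.

**Four rays.** By the Hermite–Genocchi formula, $\langle f_4[t_1,t_2,t_3]\rangle_X$ is a mean of $\mathcal F''(z)/72$, and $-\langle f_4[t_1,t_3]\rangle_Y$ is a mean of $\mathcal F'(z)/6$. In both cases $0\le z\le\frac13$. The mean value of $z$ is $\frac16$ in the first case and $\bar z=(2+\langle t_2\rangle_Y)/12=0.1951$ in the second.

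Since $\mathcal F'$ and $\mathcal F''$ are convex, each mean is bounded below by Jensen's inequality and above by the chord over $[0,\frac13]$. The values needed are

$$\mathcal F''(0)=\tfrac1{28},\qquad \mathcal F''(\tfrac16)=0.04373,\qquad \mathcal F''(\tfrac13)=0.0553,$$

$$\mathcal F'(0)=\tfrac1{14},\qquad \mathcal F'(\bar z)=0.07928,\qquad \mathcal F'(\tfrac13)=0.08620 .$$

The two means therefore lie in $(6.07,\,6.33)\times10^{-4}$ and $(0.01321,\,0.01335)$, respectively.

Substituting the four intervals into Eq. (A1), with $3\pi J/80=0.0032742$ and $\pi J/10=0.0087311$, gives Eq. (21).

## Appendix B

Here we prove the properties of $Y_4(u)$ used in Sec. V B. Performing the time integrals in Eq. (17) gives, for $c=1,3$,

$$T_c^{(4)}=\sum_\sigma\frac{C_\sigma\,\tau_c(\sigma q^2)}{(1+\sigma)q^2},\qquad \tau_1(s)=\sum_{\sigma'}C_{\sigma'}\hat\Phi(k_1,s+\sigma'k^2),$$

$$\tau_3(s)=\frac{k^2+\omega}2\Big[\frac{\hat\Phi(k,\omega)-\hat\Phi(k,\Omega)}{\Omega-\omega}+\frac{\hat\Phi(k,\Omega)}{\Omega+\omega}\Big],\qquad \omega=uk^2,\quad\Omega=k_1^2+s .$$

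Direct substitution shows that $\tau_1=\tau_3$ when $k_1=k$ and $s=0$.

Let $u$ and $s$ lie in the sector $|\arg|\le\pi/8$, with $|u-1|\ge\frac1{10}$. The coefficients $C_\sigma$ are then bounded, and all the estimates below are uniform in $u$.

**Bounds on $\hat\Phi$.** The radicand of $I$ in Eq. (16) is

$$k^2(1-x^2)+\sigma k^2+(1+\sigma)s .$$

Each term has argument at most $\pi/4$ in modulus. The modulus of the sum is therefore at least a constant times $|1+\sigma|\,[k^2(1-x^2)+|s|]$. It follows that

$$|\hat\Phi|\lesssim(k^2+|s|)^{-3/2},\qquad |\partial_s\hat\Phi|+|\partial_{k^2}\hat\Phi|\lesssim(k^2+|s|)^{-5/2},$$

and that $|\partial_s^2\hat\Phi|\lesssim|s|^{-7/2}$.

**Bounds on $T_c^{(4)}$.** Let $A_-\le A_+$ be the two numbers $k^2+|\omega|$ and $k^2+|\Omega|$. Integrating $\partial_s\hat\Phi$ along the segment from $\omega$ to $\Omega$ shows that the divided difference in $\tau_3$ is $\lesssim A_-^{-3/2}A_+^{-1}$. Hence

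$$|T_1^{(4)}|\lesssim\frac1{q^2k_1^3},\qquad |T_3^{(4)}|\lesssim\frac1{q^2k\,k_1^2}.\tag{B1}$$

For $q<k/2$ we have $\operatorname{Re}\Omega\ge k^2/4$, and the derivatives of $\tau_1$ and $\tau_3$ with respect to $k_1^2$ and $s$ are $\lesssim k^{-5}$. For the divided difference this is seen in two cases:

- If $|\omega|\le k^2/8$, we differentiate it directly and use $|\Omega-\omega|\ge k^2/8$.
- Otherwise we integrate $\partial_s^2\hat\Phi$ along the segment, which bounds its derivative by a constant times $A_-^{-5/2}A_+^{-1}$.

Thus $|\tau_1(\sigma q^2)-\tau_3(\sigma q^2)|\lesssim(qk+|\sigma|q^2)/k^5$, and

$$|T_1^{(4)}-T_3^{(4)}|\lesssim\frac1{qk^4}\qquad(q<k/2).\tag{B2}$$

**Analyticity and limits.** At $k=1$ we have $k_1^2\ge1-x^2$. Equations (B1) and (B2) therefore give an integrable majorant, independent of $u$, for the integrand of

$$Y_4=\big\{q^2(1-x^2)^2\big(T_1^{(4)}-T_3^{(4)}\big)\big\}.$$

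The integrand is analytic in $u$ inside the sector. This includes $u=1$, where the poles of $C_1$ and $C_u$ cancel, and the maximum principle extends the majorant to $|u-1|<\frac1{10}$. Hence $Y_4(u)$ is analytic for $u>0$.

The expressions for $T_1^{(4)}$ and $T_3^{(4)}$ tend pointwise to those in Eq. (18) as $u\to0$, and to those in Eq. (12) as $u\to\infty$. Dominated convergence gives continuity at both ends.

## References

[1] R. H. Kraichnan, Phys. Fluids **11**, 945 (1968).

[2] K. Gawędzki and A. Kupiainen, Phys. Rev. Lett. **75**, 3834 (1995); M. Chertkov, G. Falkovich, I. Kolokolov, and V. Lebedev, Phys. Rev. E **52**, 4924 (1995).

[3] L. Ts. Adzhemyan, N. V. Antonov, and A. N. Vasil'ev, Phys. Rev. E **58**, 1823 (1998).

[4] L. Ts. Adzhemyan, N. V. Antonov, V. A. Barinov, Yu. S. Kabrits, and A. N. Vasil'ev, Phys. Rev. E **64**, 056306 (2001); arXiv:nlin/0106023.

[5] N. V. Antonov, Phys. Rev. E **60**, 6691 (1999).

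[6] L. Ts. Adzhemyan, N. V. Antonov, and J. Honkonen, Phys. Rev. E **66**, 036313 (2002); arXiv:nlin/0204044.

[7] S. Armstrong and S. Zahedi, arXiv:2612.50939.

[8] D. S. Dean, I. T. Drummond, and R. R. Horgan, arXiv:cond-mat/0012357.

[9] E. Jurčišinová and M. Jurčišin, Phys. Rev. E **91**, 063009 (2015).

[10] O. G. Chkhetiani, M. Hnatich, E. Jurčišinová, M. Jurčišin, A. Mazzino, and M. Repašan, Phys. Rev. E **74**, 036310 (2006); arXiv:nlin/0603030.

[11] M. Hnatič, J. Honkonen, and T. Lučivjanský, arXiv:1611.06741.

[12] G. Falkovich, I. Kolokolov, V. Lebedev, and A. Migdal, Phys. Rev. E **54**, 4896 (1996); E. Balkovsky and V. Lebedev, Phys. Rev. E **58**, 5776 (1998).
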